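\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{One cut suffices: a short proof of Lai's $q$-enumeration\\
for a hexagon with a shamrock dent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai proved a product formula for the volume generating function of lozenge
tilings of a hexagon with four adjacent triangles removed from its boundary.
We derive the formula, for general $q$ and all values of its eight parameters,
from the Vandermonde determinant. One horizontal line cuts the region into
three dented trapezoids. Moving a block of dents from the two lower trapezoids
to the upper one multiplies every term of the resulting sum by the same factor,
and turns the whole region into a single dented trapezoid.
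\end{abstract}

\section{The theorem}

Draw the triangular lattice with one family of lines horizontal, and measure
heights in rows. Fix non-negative integers $x,y,z,t,m,a,b,c$.

A \emph{shamrock} \cite{CK} consists of a down-pointing triangle of side $m$,
the \emph{core}, and three up-pointing triangles of sides $a,b,c$, the
\emph{lobes}. The lobes are attached at the bottom, upper right and upper left
vertices of the core, respectively, so that their sides continue those of the
core. Take the hexagon with sides
\[
z+a+b+c,\quad x+y+m,\quad t+a+b+c,\quad z+m,\quad x+y+a+b+c,\quad t+m,
\]
listed clockwise from the northwest. Remove a shamrock whose $a$-lobe stands on
the base of the hexagon, with $x+c$ units of the base to its left and $y+b$ to
its right. Call the resulting region $Q$ (Figure~\ref{fig}).

The lozenge tilings of $Q$ are the pictures of piles $\pi$ of unit cubes in the
solid between the lowest and the highest tiling. In \cite{Lai} this solid is
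called the compound box, and the piles are called generalized plane partitions.
Let $|\pi|$ be the number of cubes in $\pi$. Put
\begin{gather*}
[k]=1+q+\dots+q^{k-1},\qquad [k]!=[1][2]\cdots[k],\qquad
H(k)=[0]!\,[1]!\cdots[k-1]!,\\
N=m+a+b+c,\qquad \rho(k)=\frac{H(m+k)}{H(m)H(k)} .
\end{gather*}

\begin{theorem}[Lai {\cite[Theorem 1.2]{Lai}}]\label{thm}
For all non-negative integers $x,y,z,t,m,a,b,c$,
\begin{equation}\label{main}
\sum_\pi q^{|\pi|}=K\cdot
\frac{\rho(a+c+x)\,\rho(a+b+y)\,\rho(b+c+z+t)}
{\rho(a)^2\,\rho(b)\,\rho(c)\,\rho(c+x+t)\,\rho(b+y+z)},
\end{equation}
where
\begin{align*}
K={}&\frac{H(x)H(y)H(z)H(t)H(N)}{H(x+t)H(y+z)H(N+x)H(N+y)}\\
&\times\frac{H(N+x+t)H(N+x+y)H(N+y+z)H(N+x+y+z+t)}
{H(N+z+t)H(N+x+y+t)H(N+x+y+z)} .
\end{align*}
\end{theorem}

Substituting the definition of $\rho$ gives Lai's formula factor by factor.
Setting $q=1$ gives the number of tilings of $Q$, which is
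\cite[Theorem 1.1]{Lai}.

\section{Previous proofs, and what is new}

\paragraph{Condensation.}
Lai \cite{Lai} verifies \eqref{main} by Kuo's graphical condensation. His proof
has three inductions, with fourteen base cases in all, and it converts between
several weightings. Two of the inductions treat the case $b=c=0$, which for
$q=1$ is due to Ciucu and Krattenthaler \cite{CK}. The proof also uses
MacMahon's formula and the classical formula for a dented trapezoid
(Lemma~\ref{trap} below).

\paragraph{Squeezing and flipping.}
Ciucu, Lai and Rohatgi \cite{CLR} showed, by condensation and for $q=1$, that
absorbing the core of a shamrock into a lobe changes the number of tilings by
an explicit product. Byun \cite{Byun3} generalized this to his snowflake
flipping theorem and proved it without condensation. He cuts along three lines
into six pieces, each dented on two sides, and compares their
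Lindstr\"om--Gessel--Viennot determinants. Lai \cite{Flip} recently proved a
weighted flipping theorem, using two shuffling identities for such pieces, and
outlined its application to a central shamrock.

These results give the simplest earlier route to Theorem~\ref{thm} that I know.
One proves the weighted flipping theorem, realizes $Q$ as a snowflake region by
adding holes and forced lozenges, and flips the core. Since flipping gives only
a ratio, one must then evaluate the case $m=0$ by the trapezoid formula.

\paragraph{What is new.}
The contribution of this paper is a proof of Theorem~\ref{thm} in which
\emph{the trapezoid formula, which both earlier routes already need, is the
only tool}. We also prove that formula, in a few lines. There is one cutting
line, one weighting and no case distinction, and \eqref{main} need not be known
in advance. No condensation, flipping theorem or result on regions dented on
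two sides is used.

Comparing two sums of Vandermonde products term by term is the idea of Byun's
\cite{Byun1} and Fulmek's \cite{Ful} proofs of the Lai--Rohatgi shuffling
theorem \cite{LR}. That theorem requires all holes to have a side on one line,
so it does not cover a general shamrock. The new observation is that the part
of $Q$ below the top of the core comes from \emph{two} trapezoids, which
overlap exactly in the core. The core is then a dent of both trapezoids, and
the $a$-lobe is just the space between them. The region $Q_0$ with which we
compare $Q$ is the boundary version of the one in \cite[Remark 2]{CLR}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.44cm,y=0.381cm,font=\scriptsize]
\draw[thick] (-2,-4)--(-4.5,1)--(-1.5,7)--(4.5,7)--(8.5,-1)--(7,-4)--cycle;
\filldraw[fill=black!25] (2,0)--(4,0)--(3,-2)--cycle
  (3,-2)--(2,-4)--(4,-4)--cycle (0,0)--(2,0)--(1,2)--cycle
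  (4,0)--(5,0)--(4.5,1)--cycle;
\draw[dashed] (-5.5,0)--(9.5,0) node[right]{$\ell$};
\draw[dotted,thick] (-4.5,1)--(-5,0) (8.5,-1)--(9,0);
\node at (1,0.7){$c$}; \node at (3,-0.6){$m$};
\node at (3,-3.3){$a$}; \node at (5.2,1){$b$};
\node at (1.5,4.5){\normalsize $Q$};
\begin{scope}[shift={(17,0)}]
\fill[black!8] (-1,-2)--(6,-2)--(2.5,5)--cycle;
\draw[thick] (-3,-2)--(-4.5,1)--(-0.5,9)--(3.5,9)--(8.5,-1)--(8,-2)--cycle;
\filldraw[fill=black!25] (2,0)--(1,-2)--(3,-2)--cycle
  (0,0)--(2,0)--(1,2)--cycle (2,0)--(5,0)--(3.5,3)--cycle;
\draw[dashed] (-5.5,0)--(9.5,0);
\node at (1,0.7){$c$}; \node at (2,-1.3){$a$};
\node at (3.5,0.5){$b{+}m$};
\node at (1.5,6.8){\normalsize $Q_0$};
\end{scope}
\end{tikzpicture}
\caption{Left: $Q$ for $(x,y,z,t)=(2,2,1,3)$ and $(m,a,b,c)=(2,2,1,2)$. Dotted
segments complete the corners of the trapezoids. Right: the region $Q_0$.
The tiling of the lightly shaded parallelograms is forced.}
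\label{fig}
\end{figure}

\section{Weights and trapezoids}

We identify a unit segment on a horizontal lattice line with the abscissa of
its midpoint, and an interval with the set of its unit segments. A lozenge is
\emph{vertical} if its short diagonal is horizontal. Give a vertical lozenge
with short diagonal $u$ the weight $q^u$, and give all other lozenges weight
$1$. The weight of a tiling is the product of the weights of its lozenges, and
$Z(\cdot)$ denotes the total weight of the tilings of a region. Write
$f\doteq g$ if $f/g$ is an integer power of $q^{1/2}$.

Adding a cube to a pile retiles one unit hexagon and moves its vertical lozenge
one unit to the right.\footnote{Reading the picture with the opposite
convention replaces $q$ by $q^{-1}$. This makes no difference, because it
changes each $[k]$ only by a power of $q$.} Every pile can be built from the
empty one a cube at a time, so $\sum_\pi q^{|\pi|}\doteq Z(Q)$. Both sides of
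\eqref{main} equal $1$ at $q=0$. It therefore suffices to compute $Z(Q)$ up to
$\doteq$.

For segments $s<s'$ on one line, put
\[
\delta(s,s')=\delta(s',s)=\frac{q^{s'}-q^{s}}{q-1}=q^s\,[s'-s].
\]
For disjoint finite sets $S,T$ of such segments, put
\[
V(S)=\prod_{\substack{s,s'\in S\\ s<s'}}\delta(s,s'),\qquad
\langle S,T\rangle=\prod_{s\in S,\ s'\in T}\delta(s,s').
\]
Thus $V(S\cup T)=V(S)V(T)\langle S,T\rangle$. An interval $A$ of length $r$ has
$V(A)\doteq H(r)$. If intervals $A,A'$ of lengths $r,r'$ are separated by a gap
$D$ of length $g\ge0$, then comparing pairs gives
\begin{equation}\label{int}
\langle A,A'\rangle=\frac{V(A\cup D\cup A')\,V(D)}{V(A\cup D)\,V(D\cup A')}
\doteq\frac{H(r+g+r')\,H(g)}{H(r+g)\,H(g+r')} .
\end{equation}
For $r'=m$, the right side is $\rho(r+g)/\rho(g)$.

By a \emph{trapezoid} we mean a lattice trapezoid with two horizontal sides and
$60^\circ$ angles at both ends of the longer one. The long side may be the top
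or the bottom, and the short side or the height may be $0$. To make
\emph{dents} at a set $S$ of unit segments of the long side is to remove the
unit triangles on them. The next lemma is classical; see
\cite[Proposition 2.1]{CLP} and \cite[(7.105)]{Sta}. We include the standard
proof.

\begin{lemma}\label{trap}
A trapezoid of height $k$ with dents at $S$ has no tilings unless $|S|=k$. In
that case the total weight of its tilings is
\[
G(S):=q^{e_k}\,\frac{V(S)}{H(k)},
\]
where $e_k$ depends only on $k$. If $S$ contains an interval, then removing the
whole triangle built on that interval deletes only forced lozenges.
\end{lemma}

\begin{proof}
We use induction on $k$, starting with $e_0=0$. Let $S=\{s_1<s_2<\cdots\}$, and
let $S'=\{u_1<u_2<\cdots\}$ record the vertical lozenges that stick out of the
row along the long side. The rest of this row can be tiled, and then uniquely,
exactly when $|S'|=|S|-1$ and $s_i<u_i<s_{i+1}$ for all $i$. What remains is a
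trapezoid of height $k-1$ with dents at $S'$. Hence $|S|=k$. Also, two adjacent
dents force a vertical lozenge between them, and iterating this proves the last
assertion.

Now sum over all such $S'$. In the following determinants $1\le i,j\le k-1$.
By Vandermonde's formula and linearity in each row,
\[
\sum_{S'}q^{u_1+\dots+u_{k-1}}\prod_{i<j}(q^{u_j}-q^{u_i})
=\sum_{S'}\det\bigl(q^{ju_i}\bigr)
=\det\left(q^{j/2}\,\frac{q^{js_{i+1}}-q^{js_i}}{q^j-1}\right).
\]
Subtracting consecutive rows of the $k\times k$ Vandermonde matrix shows that
$\det(q^{js_{i+1}}-q^{js_i})=\prod_{1\le i<j\le k}(q^{s_j}-q^{s_i})$. Therefore
\[
\sum_{S'}q^{u_1+\dots+u_{k-1}}\,V(S')=q^{k(k-1)/4}\,\frac{V(S)}{[k-1]!}.
\]
Since $H(k)=H(k-1)\,[k-1]!$, the formula follows with
$e_k=e_{k-1}+k(k-1)/4$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection*{Step 1. Cut along the top of the core}

Let $\ell$ be the horizontal line through the top of the core. Put the origin
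at the left end of the base of the $c$-lobe, and let $d=c+m+b$ and
$n=b+c+z+t$. The base of the $c$-lobe, the top of the core and the base of the
$b$-lobe are the intervals
\[
C=[0,c],\qquad M=[c,c+m],\qquad B=[c+m,d]
\]
of $\ell$. The lower left vertex of the hexagon is $m+a$ rows below $\ell$, at
abscissa $(m-a)/2-x$. Going round the hexagon from there, we find that its top
is $n$ rows above $\ell$. We also find that the lines of its northwest,
southwest, northeast and southeast sides meet $\ell$ at the outer ends of,
respectively,
\[
I^+=[-x-t,\,0],\quad I^-=[-x-a,\,0],\quad
J^+=[d,\,d+y+z],\quad J^-=[d,\,d+y+a].
\]

The slanted sides of the $a$-lobe continue those of the core. Hence $\ell$ cuts
$Q$ into three pieces, each of which is a trapezoid with some triangles removed
from its long side:
\[
\begin{array}{l|l|c|l}
\text{piece}&\text{long side}&\text{height}&\text{triangles removed on}\\ \hline
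\text{upper}& I^+\cup C\cup M\cup B\cup J^+ & n &
   C,\ \ B,\ \ I^+\setminus I^-,\ \ J^+\setminus J^-\\
\text{lower left}& I^-\cup C\cup M & m+a & M,\ \ I^-\setminus I^+\\
\text{lower right}& M\cup B\cup J^- & m+a & M,\ \ J^-\setminus J^+
\end{array}
\]
The triangle on $M$ is the core, in both lower trapezoids. The set differences,
when non-empty, account for corners of the trapezoids that stick out of the
hexagon.

The pieces share edges only along $I^+\cap I^-$ and $J^+\cap J^-$. In a tiling
of $Q$, let $X\subseteq I^+\cap I^-$ and $Y\subseteq J^+\cap J^-$ be the sets
of these edges that are \emph{not} crossed by a lozenge. Let $w(X,Y)$ be the
product of the weights of the lozenges that cross the others. Put
\[
U=(I^+\setminus X)\cup C\cup B\cup(J^+\setminus Y),\qquad
L=I^-\setminus X,\qquad R=J^-\setminus Y .
\]
By Lemma~\ref{trap}, we may replace each triangle in the table by dents along
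its horizontal side. This adds forced lozenges that do not depend on $X$ or
$Y$. Once the crossing lozenges are placed, the three trapezoids are tiled
independently, with dents at $U$, $L\cup M$ and $R\cup M$. The lower two are
tileable only if $|X|=x$ and $|Y|=y$, and then $|L|=|R|=a$ and $|U|=n$. Summing
over the sets $X,Y$ of these sizes gives
\begin{equation}\label{cut}
Z(Q)\doteq\sum_{X,Y}w(X,Y)\;G(U)\,G(L\cup M)\,G(R\cup M).
\end{equation}

\subsection*{Step 2. Move $M$ to the upper trapezoid}

Let $Q_0$ be the region obtained by replacing $(m,a,b,c)$ with $(0,a,b+m,c)$.
This leaves $d$, $C$, $I^\pm$ and $J^\pm$ unchanged, and replaces $M$ and $B$
with $\varnothing$ and $M\cup B$. So \eqref{cut} for $Q_0$ reads
\begin{equation}\label{cut0}
Z(Q_0)\doteq\sum_{X,Y}w(X,Y)\;G(U\cup M)\,G(L)\,G(R),
\end{equation}
with the same range of summation. For a $k$-element set $S$ disjoint from $M$,
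the definition of $G$ gives
\[
G(S\cup M)=\kappa_k\,\langle S,M\rangle\,G(S),\qquad\text{where}\quad
\kappa_k=q^{e_{k+m}-e_k}\,\frac{V(M)H(k)}{H(k+m)}\doteq\frac1{\rho(k)} .
\]
Hence a term of \eqref{cut}, divided by the corresponding term of \eqref{cut0},
is exactly
\[
\frac{\kappa_a^2}{\kappa_n}\cdot
\frac{\langle L,M\rangle\,\langle R,M\rangle}{\langle U,M\rangle}
=\frac{\kappa_a^2}{\kappa_n}\cdot
\frac{\langle I^-,M\rangle\,\langle J^-,M\rangle}
{\langle I^+\cup C,M\rangle\,\langle B\cup J^+,M\rangle}.
\]
Here we have multiplied the numerator and the denominator by
$\langle X,M\rangle\langle Y,M\rangle$. The right side does not depend on $X$
or $Y$, so it is also the ratio of the two sums.

The intervals $I^-$, $J^-$, $I^+\cup C$, $B\cup J^+$ have lengths $a+x$, $a+y$,
$c+x+t$, $b+y+z$, and are separated from $M$ by gaps $c$, $b$, $0$, $0$.
By \eqref{int},
\begin{equation}\label{ratio}
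\frac{Z(Q)}{Z(Q_0)}\doteq
\frac{\rho(b+c+z+t)}{\rho(a)^2}\cdot
\frac{\rho(a+c+x)}{\rho(c)}\cdot\frac{\rho(a+b+y)}{\rho(b)}\cdot
\frac{1}{\rho(c+x+t)\,\rho(b+y+z)} .
\end{equation}

\subsection*{Step 3. The region $Q_0$ is a single trapezoid}

The three lobes of $Q_0$ share a vertex. Each $60^\circ$ angle between two
lobes forces a parallelogram of lozenges, starting from the unit triangle in
its corner. The lobes and these parallelograms form one triangle of side $N$ on
the base of the hexagon, with $x$ units of the base to its left and $y$ to its
right (Figure~\ref{fig}).

Remove this triangle, and extend the northwest and northeast sides down to the
line of the base. We see a trapezoid of height $t+N+z$, with triangles removed
on three intervals $A_1,A_2,A_3$ of lengths $t,N,z$, separated by gaps $x$ and
$y$. By Lemma~\ref{trap} and \eqref{int},
\begin{align*}
Z(Q_0)&\doteq\frac{V(A_1)V(A_2)V(A_3)}{H(t+N+z)}\,
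\langle A_1,A_2\rangle\,\langle A_2,A_3\rangle\,\langle A_1,A_3\rangle\\
&\doteq\frac{H(t)H(N)H(z)}{H(t+N+z)}\cdot
\frac{H(t+x+N)H(x)}{H(t+x)H(x+N)}\cdot
\frac{H(N+y+z)H(y)}{H(N+y)H(y+z)}\\
&\qquad\times\frac{H(t+x+N+y+z)H(x+N+y)}{H(t+x+N+y)H(x+N+y+z)}\;=\;K .
\end{align*}
Multiplying by \eqref{ratio} gives \eqref{main} up to a power of $q^{1/2}$.
That power is $1$, because both sides of \eqref{main} equal $1$ at $q=0$. \qed

\paragraph{Example.}
Take $x=y=z=t=m=a=1$, $b=c=0$ and $q=1$, and shift the abscissas so that
$M=\{0\}$. Then $L=\{-i\}$, $R=\{j\}$ and $U=\{-i,j\}$, with $i,j\in\{1,2\}$.
The terms of \eqref{cut} are $(i+j)ij$, and they sum to $2+6+6+16=30$. The
terms of \eqref{cut0} are $G(\{-i,0,j\})=(i+j)ij/2$, and they sum to $15$. This
agrees with \eqref{main}, in which $K=15$ and the second factor is $2$.

\end{document}
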